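\documentclass[reprint,aps,prl]{revtex4-1}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\conj}{\text{conj}}
\newcommand{\hyp}{{}_2F_1}
\newcommand{\bH}{{\mathbb H}}
\newcommand{\cO}{{\mathcal O}}

\begin{document}

\title{Exact Shape Dependence of Holographic R\'enyi Entropy\\ and a Bound from the Null Energy Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The response of the R\'enyi entropy $S_n$ of a conformal field theory to the extrinsic curvature of the entangling surface is set by a coefficient $f_b(n)$ in four dimensions, and by the displacement norm $C_D(n)$ in general.  For holographic theories these have been known only numerically or in limits of $n$.  We obtain $f_b(n)$ for Einstein gravity in closed form, for all $n>0$, as a ratio of Gauss hypergeometric functions.  We then show, in every dimension $d\ge3$, that the disproved conjecture $C_D=C_D^{\conj}$ survives as an inequality.  A sum rule gives $C_D\ge C_D^{\conj}$ whenever the bulk matter obeys the null energy condition, including phases with homogeneous scalar hair or charge, and only pure anti-de Sitter space saturates it.  Without matter, $C_D/C_D^{\conj}$ increases strictly with $n$ and obeys explicit bounds that explain why the violation is small.  In four dimensions its exact range is $2/3<f_b/f_c<1.0134\ldots$.
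\end{abstract}

\maketitle

\section{Introduction}

The entanglement between two regions of a quantum field theory depends on the geometry of the surface $\Sigma$ that separates them.  In a conformal field theory (CFT), part of this dependence is insensitive to the regulator and characterizes the theory.  The R\'enyi entropies $S_n$ are especially informative, since each universal number in the von Neumann entropy is promoted to a function of the index $n$.

In four dimensions there are three such functions.  They multiply the logarithm of the cutoff $\epsilon$ \cite{Fursaev},
\begin{equation}
S_n^{\text{univ}}=\frac{\ln\epsilon}{2\pi}\left[f_a(n)\,\mathcal R_\Sigma+f_b(n)\,\mathcal K_\Sigma-f_c(n)\,\mathcal C_\Sigma\right],
\end{equation}
where $\mathcal R_\Sigma$, $\mathcal K_\Sigma$, and $\mathcal C_\Sigma$ are the integrals over $\Sigma$ of its Ricci scalar, its squared traceless extrinsic curvature, and the normal components of the Weyl tensor.  Both $f_a$ and $f_c$ follow from the thermodynamics of the CFT on hyperbolic space \cite{HMSY,LP}.  The coefficient $f_b$ does not.

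In general dimension $d$, the R\'enyi entropy is computed by a twist defect on $\Sigma$.  Its stress tensor one-point function defines a weight $h_n$.  Its displacement two-point function defines a coefficient $C_D$, which fixes $S_n$ at second order in any deformation of a plane or sphere.  For $d=4$ \cite{LP,BMMS},
\begin{equation}\label{fbc}
f_b=\frac{\pi^2C_D}{16(n-1)}\,,\qquad f_c=\frac{3\pi h_n}{2(n-1)}\,.
\end{equation}
Free fields suggested that $f_b=f_c$ \cite{LMS}, and more generally \cite{BM,BMMS} that $C_D$ equals
\begin{equation}\label{conj}
C_D^{\conj}\equiv\kappa_d\,h_n\,,\quad
\kappa_d\equiv d\,\Gamma\!\left(\tfrac{d+1}{2}\right)\left(\tfrac{2}{\sqrt\pi}\right)^{d-1}.
\end{equation}

Dong \cite{Dong} disproved this for four-dimensional CFTs dual to Einstein gravity.  He reduced $f_b$ to a radial equation, solved it numerically and in limits of $n$, and asked why the violation is so small.  The calculation has since been extended to other dimensions \cite{BCDGMM,Bala}, to higher-derivative gravity \cite{BCDGMM,ChuMiao}, and to charged R\'enyi entropies \cite{BBCG}.  Equality is restored by supersymmetry, as proved for $d=4$ in \cite{BL} and confirmed numerically for holographic theories with $3\le d\le7$ in \cite{BBCG}.  These holographic results rely on numerics at generic $n$.  We know of no closed form for $f_b(n)$, and of no general statement about the sign of the violation.

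The goal of this paper is to supply both.  For Einstein gravity in $d=4$, with central charge $c$, we find
\begin{equation}\label{main}
f_b(n)=\frac{r_h^3(1+r_h)}{1+2r_h}\left[1+\frac{1}{1+r_h+2Z_n}\right]c
\end{equation}
for all $n>0$, where
\begin{gather}
Z_n=\frac{\xi}{4(n+1)}\,\frac{\hyp(a+1,b+1;n+2;\xi)}{\hyp(a,b;n+1;\xi)}\,,\label{Zn}\\
r_h=\frac{1+\sqrt{1+8n^2}}{4n}\,,\qquad \xi=\frac1{r_h^2}-1\,,\label{xi}
\end{gather}
and $a=\frac n2(1+\sqrt\xi)$, $b=\frac n2(1-\sqrt\xi)$.  For Einstein gravity coupled to scalars and gauge fields that obey the null energy condition (NEC), we show in every $d\ge3$ that
\begin{equation}\label{ineq}
C_D\ge C_D^{\conj}\,,
\end{equation}
with equality only when the bulk is pure anti-de Sitter space (AdS) and $n=1$.  We also bound the size of the violation at all $n$, which answers Dong's question, and derive the supersymmetric equality analytically in all dimensions.

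\section{Deformed hyperboloid}

We extract $C_D$ by the method of \cite{Dong,BCDGMM}.  Let $y^i$ be coordinates along a nearly flat $\Sigma$, and let $x^a=\rho(\cos\tau,\sin\tau)$ be transverse to it, with $\tau\sim\tau+2\pi n$.  A Weyl transformation brings the branched cover near $\Sigma$ to the form
\begin{equation}
ds^2=d\tau^2+(\gamma_{AB}+t_{AB})\,dz^Adz^B+\cdots,
\end{equation}
where $z^A=(\rho,y^i)$, $\gamma=(d\rho^2+dy^idy^i)/\rho^2$ is the metric of $\bH^{d-1}$, and the dots are of higher order in $\rho$.  For $d\ge4$ we take the extrinsic curvature $K_{aij}$ to be traceless, while for $d=3$ the deformation enters through the derivative of its trace:
\begin{equation}\label{tAB}
t=\begin{cases}2\rho^{-2}K_{aij}x^a\,dy^idy^j\,,&d\ge4\,,\\
4\rho^{-1}x^a\,\partial_yK_a\,d\rho\,dy\,,&d=3\,.\end{cases}
\end{equation}
At leading order in $\rho$ the coefficients $K_{aij}$ and $\partial_yK_a$ may be treated as constants.

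Conformal symmetry and the Ward identities fix the stress tensor on this background.  Let $\Delta$ denote subtraction of the $n=1$ vacuum value.  Equations (2.22) and (2.23) of \cite{BCDGMM}, with one index raised, state that
\begin{equation}\label{dict}
\Delta\langle T^A{}_B\rangle=-\frac{h_n}{2\pi n}\delta^A_B
+\frac{2(d-1)C_D/\kappa_d-d\,h_n}{4\pi n(d-2)}\,t^A{}_B+\cdots.
\end{equation}
The same formula holds in the presence of a chemical potential \cite{BBCG}.

\section{Deformed black holes}

We consider Einstein gravity minimally coupled to scalars and Abelian gauge fields, with a two-derivative action and an arbitrary scalar potential.  The AdS radius is set to one.  A planar twist defect is dual to a static black hole that is homogeneous on $\bH^{d-1}$, with gauge potentials along $\tau$ only.  We write its deformation as
\begin{multline}\label{bulk}
ds^2=r^2F\,d\tau^2+\frac{dv^2}{r^2F}\\
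+r^2\left(\gamma_{AB}+k\,t_{AB}\right)dz^Adz^B,
\end{multline}
where $r$, $F$, and $k$ are functions of $v$, and $F,k\to1$ at the boundary $v\to\infty$.  There is a smooth horizon at $v=v_h$, with radius $r_h$ and $r^2F\approx\frac2n(v-v_h)$.

Let an overdot denote $d/dv$, and define $P\equiv\frac12r^{d+1}\dot F$.  The combinations $R^v{}_v-R^\tau{}_\tau$ and $R^\rho{}_\rho-R^\tau{}_\tau$ of the background Einstein equations read
\begin{align}
\ddot r&=-\frac{8\pi G_N}{d-1}\,\frac{\varrho+p_v}{rF}\,,\label{E1}\\
\dot P&=(d-2)r^{d-3}+8\pi G_N\,r^{d-1}(\varrho+p_H)\,,\label{E2}
\end{align}
where $\varrho$ is the matter energy density, and $p_v$ and $p_H$ are the pressures along $v$ and $\bH^{d-1}$.  We assume that for some $\eta>0$
\begin{equation}\label{fall}
\dot r-1=\cO(r^{2-d-\eta})\,,\quad \varrho+p_H=\cO(r^{-d-\eta})\,.
\end{equation}
This holds for gauge fields, and for unsourced scalars with conformal boundary conditions whose dimensions exceed the unitarity bound $(d-2)/2$.  Then $P-r^{d-2}$ has a finite limit, which we call $dM/2$.  Integrating $\dot F$ gives
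\begin{equation}\label{mdef}
F=1-\frac1{r^2}-\frac{m(v)}{r^d}\,,\qquad m(\infty)=M\,.
\end{equation}

The tensor \eqref{tAB} is transverse and traceless on $\bH^{d-1}$.  It changes the mixed Ricci tensor of $\gamma$ by $\frac12(d-3)t^A{}_B$.  For $d\ge4$ this follows from $\nabla^2\rho=(3-d)\rho$, and for $d=3$ it follows because such a tensor leaves the scalar curvature unchanged.  The matter equations depend on the hyperbolic metric only through its volume element, so the matter fields are not perturbed.  Their stress tensor along $\bH^{d-1}$ remains $p_H\delta^A_B$.  As for any tensor mode \cite{GH}, the linearized Einstein equations then reduce to a scalar wave equation.  Since $\partial_\tau^2t=-t$, it is
\begin{equation}\label{keq}
\frac{d}{dv}\left(r^{d+1}F\dot k\right)=r^{d-3}\left(\frac1F+d-3\right)k\,.
\end{equation}
Without matter this is the equation of \cite{Dong,BCDGMM}.  As in those papers, regularity selects $k\sim(v-v_h)^{n/2}$ for all real $n>0$.  The right side of \eqref{keq} has the sign of $k$, so $k$ and $\dot k$ stay positive outside the horizon.

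We now pass to a first-order radial flow, in the spirit of \cite{IL}.  Define $\chi>0$ and $W$ by
\begin{equation}
\chi\equiv\frac{r^3F\dot k}{k}\equiv1+\frac{W}{r^{d-2}}\,.
\end{equation}
Inserting this and \eqref{mdef} into \eqref{keq}, we obtain
\begin{equation}\label{ric}
\dot W=\frac{m-2W-r^{2-d}W^2}{r^3F}-(d-2)r^{d-3}(\dot r-1)\,.
\end{equation}
Regularity means $\chi(v_h)=r_h$, or
\begin{equation}\label{Wh}
W(v_h)=W_h\equiv r_h^{d-2}(r_h-1)\,.
\end{equation}
The numerator in \eqref{ric} equals $m-(1+\chi)W$.  Hence the growth rate of $|W|$ is at most $|m|/(r^3F)+(d-2)r^{d-3}|\dot r-1|$, which is integrable at infinity.  So $W$ is bounded, and \eqref{ric} then shows that it has a limit $W_\infty$.  Pure AdS has $n=1$, $M=W=0$, and $k=\sqrt F$.

\section{$C_D$ from the stress tensor}

Let $\Theta^\mu{}_\nu$ be the extrinsic curvature of a cutoff surface at large $r$.  The traceless part of the CFT stress tensor is that of $-r^d\Theta^\mu{}_\nu/8\pi G_N$, plus counterterms \cite{BK,dHSS}.  From \eqref{bulk},
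\begin{align}
r^d(\Theta^\tau{}_\tau-\Theta^\rho{}_\rho)&=\frac{P}{\sqrt F}\,,\\
r^d\,\delta\Theta^A{}_B&=\frac{k\,(r^{d-2}+W)}{2\sqrt F}\,t^A{}_B\,.
\end{align}
At fixed $r$, both $F$ and $k$ differ from their pure AdS values by $\cO(r^{-d})$.  The state-dependent parts of these two expressions therefore tend to $dM/2$ and $W_\infty t^A{}_B/2$.

The counterterms do not affect this result.  Those without derivatives are proportional to $\delta^\mu_\nu$.  Those with derivatives grow at most as $r^{d-2}$, and their state dependence is either $\cO(r^{-d})$ or quadratic in the scalars, so it vanishes in the limit.  Using also that $\Delta\langle T^\mu{}_\nu\rangle$ is traceless, we find
\begin{equation}
\Delta\langle T^A{}_B\rangle=\frac{M\delta^A_B-W_\infty t^A{}_B}{16\pi G_N}\,.
\end{equation}
Comparison with \eqref{dict} gives $h_n=-nM/8G_N$ and
\begin{equation}\label{CD}
C_D-C_D^{\conj}=\frac{n\,\kappa_d\,(d-2)}{16(d-1)G_N}\,\left(M-2W_\infty\right).
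\end{equation}

For Einstein gravity without matter we have $r=v$ and
\begin{equation}\label{vac}
m=M=r_h^{d-2}(r_h^2-1)\,,\quad n=\frac{2r_h}{d\,r_h^2-d+2}\,.
\end{equation}
As $n$ increases from $0$ to $\infty$, the radius $r_h$ decreases from $\infty$ to $\sqrt{(d-2)/d}$.  The mass $M$ also decreases, and has the sign of $1-n$.  For $n\ne1$ we set $\omega\equiv2W/M$, so that \eqref{CD} becomes
\begin{equation}\label{ratio}
\frac{C_D}{C_D^{\conj}}=\frac{d+(d-2)\,\omega_\infty}{2(d-1)}\,.
\end{equation}
With $f\equiv r^2F$, the flow equation is
\begin{equation}\label{omr}
rf\frac{d\omega}{dr}=2(1-\omega)-\frac{M\omega^2}{2r^{d-2}}\,,\quad \omega(r_h)=\frac{2}{1+r_h}\,.
\end{equation}
Note that $\omega$ stays positive, since it increases whenever it is close to zero.  In terms of $u\equiv r_h^2/r^2$ and $\lambda\equiv r_h^2-1$, the same equation reads
\begin{equation}\label{omu}
\frac{d\omega}{du}=\frac{\omega-1+\frac14\lambda\,u^{d/2-1}\omega^2}{1-u+\lambda(1-u^{d/2})}\,.
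\end{equation}

\section{Exact $f_b$ in four dimensions}

For $d=4$, the wave equation on the hyperbolic black hole is of Heun type \cite{Heun}, with four singular points in $r^2$.  However, \eqref{omu} is regular at the boundary $u=0$.  For this particular mode the boundary is only an apparent singularity, and equations with just three true singularities are known to be related to the hypergeometric equation \cite{ET}.  We carry out the reduction directly.

With $\xi=r_h^{-2}-1\in(-1,1)$, Eq.~\eqref{omu} for $V\equiv1/\omega$ is
\begin{equation}\label{Vu}
(1-u)(1-\xi u)\frac{dV}{du}=\frac{\xi u}{4}-\frac{V(1-V)}{r_h^2}\,.
\end{equation}
We change variables to
\begin{equation}
\zeta\equiv\frac{\xi(1-u)}{1-\xi u}\,,\qquad V\equiv\frac{1+r_h}{2}+Z(\zeta)\,.
\end{equation}
The horizon is at $\zeta=0$, where $Z=0$, and the boundary is at $\zeta=\xi$.  From \eqref{vac} we have $1-\xi=1/(nr_h)$, and therefore
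\begin{gather}
(1-u)(1-\xi u)\frac{d}{du}=-\frac{\zeta}{nr_h}\frac{d}{d\zeta}\,,\\
\xi u=\xi-\frac{1}{nr_h}\frac{\zeta}{1-\zeta}\,.
\end{gather}
The constant terms in \eqref{Vu} cancel, leaving
\begin{equation}
\zeta\frac{dZ}{d\zeta}+nZ+\frac{n}{r_h}Z^2=\frac{\zeta}{4(1-\zeta)}\,.
\end{equation}
The substitution $Z=(r_h/n)\,\zeta\Phi'/\Phi$ turns this into
\begin{equation}
\zeta(1-\zeta)\Phi''+(n+1)(1-\zeta)\Phi'-\frac{n}{4r_h}\Phi=0\,.
\end{equation}
This is the hypergeometric equation with $a+b=n$, $ab=n/4r_h$, and third parameter $n+1$.  Its exponents at $\zeta=0$ are $0$ and $-n$, so the condition $Z(0)=0$ selects $\Phi\propto\hyp(a,b;n+1;\zeta)$.  Differentiating and setting $\zeta=\xi$ gives $Z=Z_n$ as defined in \eqref{Zn}.  For $n<1$ the parameters $a$ and $b$ are complex conjugates, and $Z_n$ is still real.

Equations \eqref{fbc} and \eqref{ratio}, with $c=\pi/8G_N$, now give
\begin{equation}\label{fbfc}
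\frac{f_b}{f_c}=\frac23\left[1+\frac{1}{1+r_h+2Z_n}\right],\quad
f_c=\frac{3r_h^3(1+r_h)}{2(1+2r_h)}\,c\,,
\end{equation}
which is our result \eqref{main}.

A second form is useful for evaluation.  With $\sigma\equiv nr_h-1$, Pfaff's transformation \cite{DLMF} gives
\begin{equation}\label{pfaff}
Z_n=\frac{\sigma}{4(n+1)}\,\frac{\hyp(b+1,b+1;n+2;-\sigma)}{\hyp(b+1,b;n+1;-\sigma)}\,.
\end{equation}
Gauss's continued fraction for this ratio \cite{DLMF} converges for all $n>0$, because $\sigma>-1/2$:
\begin{equation}
Z_n=\frac{\sigma/4}{n+1+{}}\;\frac{\sigma w_1}{n+2+{}}\;\frac{\sigma w_1}{n+3+{}}\;\frac{\sigma w_2}{n+4+{}}\;\frac{\sigma w_2}{n+5+{}}\cdots,
\end{equation}
where $w_j=j^2+nj+n/4r_h$.  For example, a few terms give $f_b(2)\approx0.6231\,c$, whereas $f_c(2)\approx0.6167\,c$.

The formula reproduces all three limits found in \cite{Dong}.  Near $n=1$ we have $r_h\approx1-(n-1)/3$ and $Z_n\approx(n-1)/12$, so $f_b/c\approx1-\frac{11}{12}(n-1)$.  As $n\to0$ we have $Z_n\to-\frac14\ln2$, so $f_b\approx c/16n^3$ and $f_b/f_c\to2/3$.  As $n\to\infty$ we have $b\to\sqrt2/4$ and $\sigma/n\to1/\sqrt2$.  Rescaling the integration variable by $1/n$ in Euler's integrals for \eqref{pfaff} turns them into integrals for the Tricomi function $U$, and
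\begin{equation}\label{Zinf}
Z_\infty=\frac{U\big(1+\frac{\sqrt2}{4},1,\sqrt2\big)}{4\,U\big(\frac{\sqrt2}{4},0,\sqrt2\big)}\approx0.10768\,.
\end{equation}
This yields $f_b(\infty)\approx0.3800\,c$, and so identifies the constant that was obtained numerically in \cite{Dong}.

\section{A bound from the null energy condition}

We now restore the matter fields, take any $d\ge3$, and impose the NEC on the background:
\begin{equation}
\varrho+p_v\ge0\,,\qquad\varrho+p_H\ge0\,.
\end{equation}
It holds for positive kinetic terms and real chemical potentials, whatever the scalar potential.  As in the holographic $c$-theorem \cite{FGPW}, the first inequality gives a monotonic function.  By \eqref{E1}, $\dot r$ is nonincreasing, so $\dot r\ge1$.  Define
\begin{equation}
\bar M(v)\equiv M+\frac{2(d-2)}{d}\int_v^\infty dv'\,r^{d-3}(\dot r-1)\,,
\end{equation}
where the integral converges by \eqref{fall}.

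We first show that $\bar M\ge m$.  The function $\bar P\equiv r^{d-2}+d\bar M/2$ has derivative $(d-2)r^{d-3}$, and $\bar P-P$ vanishes at infinity.  Equation \eqref{E2} and the NEC then imply $\bar P\ge P$.  They also imply $P>0$, since $P$ increases from its horizon value $r_h^{d-1}/n$.  Differentiating $(\bar M-m)/r^d=F-1+r^{-2}+\bar Mr^{-d}$, we find
\begin{equation}
\frac{d}{dv}\frac{\bar M-m}{r^d}=-\frac{2(\dot r\bar P-P)}{r^{d+1}}-\frac{2(d-2)(\dot r-1)}{d\,r^3}\le0\,.
\end{equation}
Thus $(\bar M-m)/r^d$ decreases to zero, and is nonnegative.

Next consider $X\equiv\bar M-2W$, whose boundary value is the combination in \eqref{CD}.  By \eqref{ric} it satisfies
\begin{equation}\label{Xeq}
\dot X+\frac{2X}{r^3F}=\frac{2\mathcal S}{r^3F}\,,
\end{equation}
where
\begin{equation}\label{source}
\mathcal S=\frac{W^2}{r^{d-2}}+(\bar M-m)+\frac{(d-1)(d-2)}{d}\,r^dF(\dot r-1)\,.
\end{equation}
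The integrating factor
\begin{equation}
s(v)\equiv\exp\left[-\int_v^\infty\frac{2\,dv'}{r^3F}\right]
\end{equation}
rises from $0$ at the horizon to $1$ at the boundary, and \eqref{Xeq} says that $d(sX)=\mathcal S\,ds$.  Since $X$ is finite at the horizon, we arrive at the sum rule
\begin{equation}\label{sum}
C_D-C_D^{\conj}=\frac{n\,\kappa_d\,(d-2)}{16(d-1)G_N}\int_0^1ds\,\mathcal S\,.
\end{equation}

Every term in \eqref{source} is nonnegative, which proves \eqref{ineq}.  Equality requires $W=0$ and $\dot r=1$ everywhere.  Equation \eqref{ric} then forces $m=0$, so the geometry is pure AdS and $n=1$.  In particular, for $d=4$ and zero chemical potential,
\begin{equation}
(n-1)\left[f_b(n)-f_c(n)\right]>0\qquad(n\ne1)\,.
\end{equation}
The conjecture therefore fails at every $n\ne1$, in every theory of this class, and in every homogeneous phase.

\section{Size of the violation}

For Einstein gravity without matter we can say more.  Take $n\ne1$ and let $Y\equiv rf\,dW/dr=X-r^{2-d}W^2$.  This vanishes at the horizon and obeys
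\begin{equation}
\frac{dY}{dr}+\frac{2\chi}{rf}\,Y=\frac{(d-2)W^2}{r^{d-1}}\,.
\end{equation}
Since $\chi>0$, it follows that $Y>0$ for $r>r_h$.  Hence $W$ increases, while $X$ decreases and stays positive, so that
\begin{equation}\label{Wrange}
W_h<W<M/2\,.
\end{equation}
Define $\theta\equiv X(\infty)/X(r_h)$, which lies in $(0,1)$.  Using $X(r_h)=r_h^{d-2}(1-r_h)^2$ and the sum rule, we have
\begin{gather}
\frac{C_D}{C_D^{\conj}}-1=\frac{d-2}{2(d-1)}\,\frac{1-r_h}{1+r_h}\,\theta\,,\label{theta}\\
\theta=\int_0^1ds\,\frac{W^2}{W_h^2}\left(\frac{r_h}{r}\right)^{d-2}.
\end{gather}

For $n>1$ we have $M<0$, so \eqref{Wrange} gives $W^2<W_h^2$.  Moreover,
\begin{equation}
f-(r^2-r_h^2)=(r_h^2-1)\left[1-(r_h/r)^{d-2}\right]
\end{equation}
is negative, which implies $s<(1-u)^{1/r_h^2}<1-u$.  Therefore $\theta<\int_0^1ds\,(1-s)^{d/2-1}=2/d$.  For $n<1$ each of these inequalities is reversed.  We conclude that
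\begin{equation}
0<\theta<\frac2d\quad(n>1)\,,\qquad \frac2d<\theta<1\quad(n<1)\,.
\end{equation}
Combining this with $r_h^2>(d-2)/d$, we obtain for all $n>1$
\begin{equation}\label{small}
0<\frac{C_D}{C_D^{\conj}}-1<\frac{d-2}{d(d-1)\left[d-1+\sqrt{d(d-2)}\right]}\,.
\end{equation}
The right side is below $4.5\%$ in every dimension, and falls as $1/2d^2$.  For $n<1$ the ratio $C_D/C_D^{\conj}$ lies between $d/2(d-1)$ and $1$.

Finally, we show that the ratio increases strictly with $n$.  By \eqref{ratio}, we must show that $n_1>n_2$ implies $\delta\equiv\omega_1-\omega_2>0$ at the boundary.  By \eqref{theta}, we may assume that $n_1$ and $n_2$ lie on the same side of $1$.  Denote the horizon radii by $r_1<r_2$.

Suppose first that $n_1<1$, so that $0<\lambda_1<\lambda_2$ and $0<\omega_{1,2}<1$.  For such $\omega$, the right side of \eqref{omu} increases with $\lambda$.  Hence $d\delta/du<g(u)\,\delta$, with a function $g$ that is continuous on $[0,1)$.  At the horizon $u=1$ we have $\delta>0$, by the initial condition in \eqref{omr}.  Integrating toward $u=0$ gives $\delta(0)>0$.

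Suppose next that $n_2>1$, so that $M_1<M_2<0$.  Let $N_i(r,\omega)$ be the right side of \eqref{omr} for mass $M_i$.  Since $W_1$ increases, $\omega_1$ decreases, and so
\begin{equation}\label{NN}
N_2(r,\omega_1)<N_1(r,\omega_1)<0\qquad(r\ge r_2)\,.
\end{equation}
At $r=r_2$ this places $\omega_1$ between the two roots $2/(1\pm r_2)$ of $N_2$.  The smaller root is $\omega_2(r_2)$, so $\delta(r_2)>0$.  For $r>r_2$ we have $f_1>f_2>0$, and \eqref{NN} gives $d\omega_1/dr>N_2(r,\omega_1)/rf_2$.  Hence $d\delta/dr>g(r)\,\delta$, with $g=\cO(r^{-3})$ at infinity, and again $\delta$ is positive at the boundary.

In four dimensions, monotonicity and the limits of \eqref{fbfc} give the exact range
\begin{equation}
\frac23<\frac{f_b(n)}{f_c(n)}<\frac23\left[1+\frac{1}{1+\frac1{\sqrt2}+2Z_\infty}\right]=1.0134\ldots.
\end{equation}

\section{Charge and supersymmetry}

An imaginary chemical potential violates the NEC, and this is how supersymmetry evades the strict form of \eqref{ineq}.  The Einstein--Maxwell black hole \cite{Charged} has $r=v$ and $m=M-q^2/r^{d-2}$, with $q^2<0$ for imaginary chemical potential.  For $X=M-2W$, Eq.~\eqref{ric} can be rearranged as
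\begin{equation}
rf\frac{dX}{dr}+BX=\frac{2\Lambda}{r^{d-2}}\,,
\end{equation}
where $B\equiv2+(W+M/2)/r^{d-2}$ and $\Lambda\equiv q^2+M^2/4$.  Writing $Q\equiv q^2/r_h^{2d-4}$ and using $f(r_h)=0$, we find
\begin{align}
B(r_h)&=\tfrac12\left[Q+(1+r_h)^2\right],\\
\Lambda&=\tfrac12\,r_h^{2d-4}\,B(r_h)\left[Q+(1-r_h)^2\right].
\end{align}
Consider the range $Q>-(1+r_h)^2$, which contains all real chemical potentials.  There $B(r_h)>0$, so the integrating factor again vanishes at the horizon, and
\begin{equation}
X(\infty)=2\Lambda\int_{r_h}^\infty\frac{dr}{r^{d-1}f}\,\exp\left[-\int_r^\infty\frac{B\,dr'}{r'f}\right].
\end{equation}

Thus $C_D-C_D^{\conj}$ has the sign of $\Lambda$.  It vanishes exactly when $q^2=-M^2/4$, that is, when $f=r^2-(1+M/2r^{d-2})^2$.  This is the supersymmetric black hole, on which the solution is simply $W=M/2$.  The equality seen in \cite{BBCG} therefore holds for all $n$ and $d$, and nowhere else in this range.  Beyond the supersymmetric value of the charge the inequality is reversed, so the NEC cannot be dropped from \eqref{ineq}.

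\section{Discussion}

With \eqref{main}, all three universal coefficients of the four-dimensional R\'enyi entropy are known in closed form for Einstein gravity.  The near agreement of $f_b$ and $f_c$ also has a simple origin.  Their difference is an average of $W^2/r^2$, which is of second order in $1-r_h$, and the horizon radius changes only from $1$ to $1/\sqrt2$ as $n$ runs from $1$ to $\infty$.

The closed form and the monotonicity refer to the black hole without hair.  Light scalars can make this saddle unstable at large $n$ \cite{BMM}, and the new phase can be a homogeneous hairy black hole \cite{BaiRen,Yu}.  The inequality \eqref{ineq} holds on each homogeneous saddle, so it does not depend on which one dominates.  It does not cover saddles that break the symmetries of $\bH^{d-1}$.  Nor does it cover higher-derivative gravity, where a Gauss--Bonnet coupling can cancel the leading violation near $n=1$ \cite{BCDGMM}.

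We have not found a closed form for $d\ne4$, where the flow equation has more than three singular points.  It would also be interesting to find the field theory property that corresponds to \eqref{ineq}, and to learn whether it extends beyond holography.

\begin{thebibliography}{99}
\bibitem{Fursaev} D.~V.~Fursaev, JHEP 05 (2012) 080, arXiv:1201.1702.
\bibitem{HMSY} L.-Y.~Hung, R.~C.~Myers, M.~Smolkin, and A.~Yale, JHEP 12 (2011) 047, arXiv:1110.1084.
\bibitem{LP} A.~Lewkowycz and E.~Perlmutter, JHEP 01 (2015) 080, arXiv:1407.8171.
\bibitem{BMMS} L.~Bianchi, M.~Meineri, R.~C.~Myers, and M.~Smolkin, JHEP 07 (2016) 076, arXiv:1511.06713.
\bibitem{LMS} J.~Lee, L.~McGough, and B.~R.~Safdi, ``R\'enyi entropy and geometry,'' arXiv:1403.1580.
\bibitem{BM} P.~Bueno and R.~C.~Myers, ``Universal entanglement for higher dimensional cones,'' arXiv:1508.00587.
\bibitem{Dong} X.~Dong, Phys.\ Rev.\ Lett.\ \textbf{116}, 251602 (2016), arXiv:1602.08493.
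\bibitem{BCDGMM} L.~Bianchi, S.~Chapman, X.~Dong, D.~A.~Galante, M.~Meineri, and R.~C.~Myers, ``Shape dependence of holographic R\'enyi entropy in general dimensions,'' arXiv:1607.07418.
\bibitem{Bala} S.~Balakrishnan \emph{et al.}, ``Gravitational dual of the R\'enyi twist displacement operator,'' arXiv:1607.06155.
\bibitem{ChuMiao} C.-S.~Chu and R.-X.~Miao, ``Universality in the shape dependence of holographic R\'enyi entropy for general higher derivative gravity,'' arXiv:1608.00328.
\bibitem{BBCG} S.~Baiguera, L.~Bianchi, S.~Chapman, and D.~A.~Galante, ``Shape deformations of charged R\'enyi entropies from holography,'' arXiv:2203.15028.
\bibitem{BL} L.~Bianchi and M.~Lemos, JHEP 06 (2020) 056, arXiv:1911.05082.
\bibitem{GH} G.~Gibbons and S.~A.~Hartnoll, Phys.\ Rev.\ D \textbf{66}, 064024 (2002), arXiv:hep-th/0206202.
\bibitem{IL} N.~Iqbal and H.~Liu, Phys.\ Rev.\ D \textbf{79}, 025023 (2009), arXiv:0809.3808.
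\bibitem{BK} V.~Balasubramanian and P.~Kraus, Commun.\ Math.\ Phys.\ \textbf{208}, 413 (1999), arXiv:hep-th/9902121.
\bibitem{dHSS} S.~de~Haro, S.~N.~Solodukhin, and K.~Skenderis, Commun.\ Math.\ Phys.\ \textbf{217}, 595 (2001), arXiv:hep-th/0002230.
\bibitem{Heun} ``Holographic thermal correlators for hyperbolic CFTs,'' arXiv:2308.14704.
\bibitem{ET} A.~Eremenko and V.~Tarasov, ``Fuchsian equations with three non-apparent singularities,'' SIGMA \textbf{14}, 058 (2018).
\bibitem{DLMF} \emph{NIST Digital Library of Mathematical Functions}, Secs.~13.4 and 15.6--15.8.
\bibitem{FGPW} D.~Z.~Freedman, S.~S.~Gubser, K.~Pilch, and N.~P.~Warner, Adv.\ Theor.\ Math.\ Phys.\ \textbf{3}, 363 (1999), arXiv:hep-th/9904017.
\bibitem{Charged} A.~Belin, L.-Y.~Hung, A.~Maloney, S.~Matsuura, R.~C.~Myers, and T.~Sierens, JHEP 12 (2013) 059, arXiv:1310.4180.
\bibitem{BMM} A.~Belin, A.~Maloney, and S.~Matsuura, JHEP 12 (2013) 050, arXiv:1306.2640.
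\bibitem{BaiRen} X.~Bai and J.~Ren, ``Holographic R\'enyi entropies from hyperbolic black holes with scalar hair,'' arXiv:2210.03732.
\bibitem{Yu} S.~Yu, ``Symmetry breaking from conformality loss on holographic R\'enyi defects,'' arXiv:2611.03413.
\end{thebibliography}

\end{document}
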